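\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\var}{{\rm Var}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{An Elementary Proof of Exponential Relaxation for the Focusing
Non-Linear Schr\"odinger Equation with Noise on a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlen, Fr\"ohlich and Lebowitz on exponential relaxation to a generalized grand-canonical Gibbs measure for the focusing nonlinear Schr\"odinger equation with thermal noise. The main step is one integration by parts, along a vector field that dilates the abnormally large Fourier coefficients of the field. The proof includes the construction of the measure and uses only calculus and the Sobolev inequality on the circle. It yields a spectral gap for every nonlinearity of order $2\leq p<6$, at all values of the coupling constant and the temperature.
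\end{abstract}

\section{Introduction}

The focusing nonlinear Schr\"odinger equation (NLS) on a circle,
\[
i\partial_t\phi=-\Delta\phi-\lambda|\phi|^{p-2}\phi,\qquad \lambda>0,
\]
has an energy that is unbounded from below. Lebowitz, Rose and Speer \cite{LRS} saw that it nevertheless has Gibbs measures for $p<6$, once large values of the conserved quantity $\|\phi\|_2$ are suppressed, and Bourgain \cite{B} proved their invariance. The suppression can be effected by a sharp cut-off, or by adding a multiple of $\|\phi\|_2^{2r}$ to the energy. The second choice gives the {\em generalized grand-canonical} measures.

When the field is coupled to a heat bath, one expects its state to approach the Gibbs measure exponentially fast. For a truncated system, confined to a region where the energy is convex, this was shown by Lebowitz, Mounaix and Wang \cite{LMW}. Carlen, Fr\"ohlich and Lebowitz \cite{CFL} treated the full system. They reduced the question to a spectral gap for a Dirichlet form, and established the gap for $p=4$, $r>9$ and all $\lambda>0$. Their proof shows that a heat kernel is trace-class. It combines a ground state transformation, the Golden--Thompson inequality, the Gaussian logarithmic Sobolev inequality, and exponential moments of H\"older and Sobolev norms.

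A second proof, for $p=4$ and $r>5$, is due to Carlen, Fr\"ohlich, Lebowitz and Wang \cite{CFLW}. As in work of Blower \cite{Bl} and of Blower, Brett and Doust \cite{BBD}, the energy is made uniformly convex by a bounded perturbation, and one then invokes a form of the Bakry--\'Emery theorem and the Holley--Stroock lemma. The shortest version of this argument known to us is that of Li, Li and Tolomeo \cite{LLT}, for $p\leq4$ and a sharp cut-off. These proofs take the normalizability of the measure as a further input. They give a logarithmic Sobolev inequality, which is more than a gap, but they stop at $p=4$: the Hessian of the energy involves $\int|\phi|^{p-2}\dd x$, which $\|\phi\|_2$ no longer controls when $p>4$. It is shown in \cite{LLT} that a multiscale convexity criterion fails there as well.

In this paper we prove the gap without convexity of the energy, logarithmic Sobolev inequalities or trace inequalities. We split the field, by an explicit formula, into a uniformly bounded part and a part of finite kinetic energy. The splitting gives the existence of the Gibbs measure in a few lines. An integration by parts in the direction of the second part then reduces the gap to an estimate on a ball of $L^p$, where the interaction is bounded. The same proof works for all $2\leq p<6$ and $r>(p+2)/(6-p)$; for $p=4$ the condition is $r>3$. To our knowledge the result is new for $4<p<6$.

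Several of the ideas are borrowed. Combining a Lyapunov condition with a local Poincar\'e inequality is the method of Bakry, Barthe, Cattiaux and Guillin \cite{BBCG}. We prove the local inequality by the rotation argument of Maurey and Pisier \cite{P}. Writing a field as a typical part plus a shift of finite energy, and applying the Gagliardo--Nirenberg inequality to the shift, is familiar from the variational approach to Gibbs measures \cite{BG,TW}. Thresholding Gaussian coefficients at the square root of a logarithm is standard in statistics \cite{DJ}. Our contribution is the observation that thresholding produces a Lyapunov vector field whose bounds do not depend on the number of modes.

\section{Precise formulation of the result}

\subsection{The Gibbs measure}

Let $\T$ be the circle of length $L$. We regard the complex space $L^2(\T)$ as a real Hilbert space, with $\langle\phi,\chi\rangle=\Re\int\overline{\phi}\chi\,\dd x$, and write $D$ for the gradient. Fix $\beta,m,\kappa>0$ and $\lambda\in\R$, and set
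\[
H(\phi)=\frac12\|\phi'\|_2^2+\frac{m^2}2\|\phi\|_2^2+V(\phi),\qquad
V(\phi)=-\frac\lambda p\|\phi\|_p^p+\frac{\kappa}{2r}\|\phi\|_2^{2r}.
\]
We assume throughout that
\begin{equation}\label{range}
2\leq p<6\qquad\text{and}\qquad r>\frac{p+2}{6-p}.
\end{equation}

Let $C=\beta^{-1}(m^2-\Delta)^{-1}$. List the pairs $L^{-1/2}e^{2\pi ijx/L}$, $iL^{-1/2}e^{2\pi ijx/L}$, $j\in\Z$, in order of increasing $|j|$. This gives an orthonormal basis $\{u_k\}_{k\geq1}$ with $Cu_k=\nu_ku_k$, and $\nu_k$ lies between two positive multiples of $k^{-2}$. We use the real coordinates $\xi_k$ defined by
\[
\phi=\sum_{k\geq1}\sqrt{\nu_k}\,\xi_k\,u_k ,
\]
and the Sobolev norms $\|\phi\|_{H^\theta}^2=\|C^{-\theta/2}\phi\|_2^2=\sum_k\nu_k^{1-\theta}\xi_k^2$. The Gaussian measure $\mu$ with covariance $C$ is the law of $\phi$ when the $\xi_k$ are independent standard normal variables. Since $\sum_k\nu_k^{2/3}<\infty$, it is carried by $\Omega:=H^{1/3}(\T)$.

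The letter $c$ denotes finite constants that may depend on the parameters of the model, but never on the field, the test function or the number of modes. We shall use the inequalities
\begin{equation}\label{sob}
\|\chi\|_q\leq c\|\chi\|_{H^\theta}\leq c\|\chi\|_2^{1-\theta}\|\chi\|_{H^1}^{\theta},
\qquad 2\leq q\leq 6,\quad \theta=\frac12-\frac1q .
\end{equation}
The first is the Sobolev inequality (see, e.g., \cite{BO}), and the second is H\"older's inequality for the coefficients. In particular, $V$ is continuous on $\Omega$. The generalized grand-canonical Gibbs measure is
\[
\dd\gamma=Z^{-1}e^{-\beta V}\dd\mu,\qquad Z=\int_\Omega e^{-\beta V}\dd\mu .
\]

\subsection{The stochastic evolution and its Dirichlet form}

Let $J\phi=-i\phi$, let $w$ be a cylindrical Brownian motion on $L^2(\T)$, and let $\sigma=C^s$ with $0\leq s\leq1/2$. Then
\begin{equation}\label{delta}
\sigma^2\geq\delta C,\qquad \delta:=(\beta m^2)^{1-2s}.
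\end{equation}
The evolution studied in \cite{CFL} is
\begin{equation}\label{sde}
\dd\phi=JDH(\phi)\,\dd t-\frac\beta2\sigma^2DH(\phi)\,\dd t+\sigma\,\dd w .
\end{equation}

By a {\em cylinder function} we mean a real $C^1$ function of finitely many $\xi_k$ that is bounded together with its gradient. We write $\nabla$ for the gradient in the variables $\xi_k$, so that $|\nabla f|=\|C^{1/2}Df\|_2$. The form
\[
\E(f)=\int_\Omega\|\sigma Df\|_2^2\,\dd\gamma
\]
is closable on the cylinder functions (see the end of Section 3). Its closure defines a self-adjoint operator $\HH\geq0$ on $L^2(\gamma)$ with $\HH1=0$, whose spectral gap is
\[
E_1=\inf\{\E(f)\ :\ f\text{ a cylinder function},\ \var_\gamma(f)=1\}.
\]

The vector field $JDH$ is divergence-free and tangent to the level sets of $H$. It therefore contributes only an antisymmetric term to the generator of (\ref{sde}), and the symmetric part is $-\frac12\HH$. If $f_t\gamma$ is the state at time $t$, with $f_0\in L^2(\gamma)$, this is expressed by the balance equation
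\begin{equation}\label{balance}
\frac{\dd}{\dd t}\|f_t-1\|_{L^2(\gamma)}^2=-\E(f_t),
\end{equation}
from which
\begin{equation}\label{relax}
\|f_t-1\|_{L^2(\gamma)}\leq e^{-tE_1/2}\|f_0-1\|_{L^2(\gamma)} .
\end{equation}
This is the reduction made in \cite{CFL}. The relaxation theorem proved there is the statement that $E_1>0$ for $p=4$, $r>9$ and $7/16<s<1/2$. It is contained in the following theorem.

\begin{thm}[Spectral gap]\label{main}
Assume (\ref{range}). For all $\beta,m,\kappa,L>0$ and $\lambda\in\R$ we have $0<Z<\infty$, and there is a constant $K<\infty$ such that
\begin{equation}\label{poin}
\var_\gamma(f)\leq K\int_\Omega\|C^{1/2}Df\|_2^2\,\dd\gamma
\end{equation}
for all cylinder functions $f$. Hence $E_1\geq\delta/K>0$ for every $0\leq s\leq1/2$.
\end{thm}

Well-posedness of (\ref{sde}) is a separate question, which we do not address. We do show in Section 4.3 that exponential relaxation holds for the finite-dimensional truncations of (\ref{sde}) at a uniform rate, and hence for their limits, without appeal to (\ref{balance}) in infinite dimensions.

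In Section 3 we split the field and construct $\gamma$. Theorem \ref{main} is proved in Section 4. Section 5, which is not needed for the gap, shows that the same estimates also give the two intermediate results of \cite{CFL}, on the effective potential and on the trace of $e^{-t\HH}$.

\section{A splitting of the field and exponential integrability}

Under $\mu$, the coordinate $\xi_k$ is rarely much larger than $\sqrt{\log k}$. To pick out the coordinates that are, we define
\[
b_k(t)=\min\{1,\,k^{-2}e^{t^2/8}\},\qquad h_k(t)=t\,b_k(t),
\]
and associate with each $\phi\in\Omega$ a field $\psi$ and a number $Q\in[0,\infty]$:
\[
\psi=\sum_k\sqrt{\nu_k}\,h_k(\xi_k)\,u_k,\qquad Q=\sum_k\xi_k\,h_k(\xi_k).
\]
Since $0\leq b_k\leq1$,
\begin{equation}\label{basic}
\|\psi\|_{H^1}^2=\sum_kh_k(\xi_k)^2\leq Q,\qquad
\|\psi\|_2^2\leq\langle\phi,\psi\rangle\leq\|\phi\|_2^2 .
\end{equation}

\begin{lm}\label{split}
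For all $\phi\in\Omega$,
\begin{equation}\label{rest}
\|\phi-\psi\|_{H^{1/3}}\leq c\qquad\text{and}\qquad\|\phi\|_p^2\leq c(1+Q).
\end{equation}
Moreover, for each $\epsilon>0$ there is a constant $c_\epsilon$ such that
\begin{equation}\label{key}
\|\phi\|_p^p+\|\psi\|_p^p\leq\epsilon\left(Q+\|\psi\|_2^{2r}\right)+c_\epsilon .
\end{equation}
\end{lm}

\begin{proof}
We have $h_k(t)=t$ unless $t^2<16\log k$, so $|t-h_k(t)|^2\leq16\log k$ for all $t$. Thus
\[
\|\phi-\psi\|_{H^{1/3}}^2\leq16\sum_k\nu_k^{2/3}\log k<\infty .
\]
By (\ref{sob}) and (\ref{basic}), $\|\phi\|_p\leq c+\|\psi\|_p\leq c+cQ^{1/2}$, which completes (\ref{rest}). By the same two inequalities,
\[
\|\psi\|_p^p\leq c\,\|\psi\|_2^{(p+2)/2}Q^{(p-2)/4}\leq c\left(Q+\|\psi\|_2^{2r}\right)^{\alpha},
\qquad \alpha=\frac{p+2}{4r}+\frac{p-2}{4}.
\]
Condition (\ref{range}) says that $\alpha<1$. Together with $\|\phi\|_p\leq c+\|\psi\|_p$, this gives (\ref{key}).
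\end{proof}

Let $P_n$ be the projection onto the span of $u_1,\dots,u_n$, and let $V_n=V\circ P_n$.

\begin{lm}[Existence of the Gibbs measure]\label{exist}
We have $\int e^{Q/4}\dd\mu<\infty$ and $-\beta V\leq Q/8+c$. Furthermore, $e^{-\beta V_n}\to e^{-\beta V}$ in $L^2(\mu)$.
\end{lm}

\begin{proof}
For $0\leq b\leq1$ we have $e^{bx}\leq1+be^x$. Hence $e^{th_k(t)/4}\leq1+k^{-2}e^{3t^2/8}$, and by independence
\[
\int e^{Q/4}\dd\mu\leq\prod_k(1+2k^{-2})<\infty .
\]
The bound on $-\beta V$ follows from (\ref{key}) with $\epsilon$ small, since $\|\psi\|_2\leq\|\phi\|_2$. As $Q(P_n\phi)\leq Q(\phi)$, it also holds for $-\beta V_n$. Since $V_n\to V$ on $\Omega$, dominated convergence applies.
\end{proof}

It follows that $0<Z<\infty$, and that the probability measures
\[
\dd\gamma_n=Z_n^{-1}e^{-\beta V_n}\dd\mu
\]
converge to $\gamma$ in total variation. Also, $\xi_k+\beta\,\partial V/\partial\xi_k$ belongs to $L^2(\gamma)$, being bounded by a polynomial in $\|\phi\|_{H^{1/3}}$. Each $\partial/\partial\xi_k$ therefore has a densely defined adjoint in $L^2(\gamma)$, so $\E$ is closable.

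\section{The spectral gap}

We first work with $n$ modes. We identify $\phi\in P_n\Omega$ with $\xi\in\R^n$, and keep the names $\mu$ and $\gamma_n$ for the marginals on $\R^n$. Thus $\gamma_n$ has a density proportional to $e^{-S}$, where
\[
S(\xi)=\beta H(\phi)=\tfrac12|\xi|^2+\beta V(\phi).
\]
In the next two lemmas, $f$ is a cylinder function of $\xi_1,\dots,\xi_n$.

\subsection{Large fields: an integration by parts}

The usual way to exploit a confining potential is to integrate by parts along the dilation field $\xi$. Its divergence is $n$, which is of no use to us. We take instead
\[
h(\xi)=(h_1(\xi_1),\dots,h_n(\xi_n)),
\]
which moves $\phi$ in the direction $\psi$.

\begin{lm}\label{lyap}
With $c$ independent of $n$ and $f$,
\[
\int Qf^2\,\dd\gamma_n\leq64\int|\nabla f|^2\,\dd\gamma_n+c\int f^2\,\dd\gamma_n .
\]
The same holds with $\mu$ in place of $\gamma_n$.
\end{lm}

\begin{proof}
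Each $h_k$ is Lipschitz, with $h_k'(t)\leq b_k(t)(1+t^2/4)$ almost everywhere. Therefore
\[
h_k'(t)-\tfrac12th_k(t)\leq b_k(t)(1-t^2/4)\leq b_k(t)e^{-t^2/4}\leq k^{-2},
\]
and summation over $k$ gives
\begin{equation}\label{div}
\nabla\cdot h\leq\tfrac12Q+2 .
\end{equation}
Next, $h\cdot\nabla S=Q+\beta\langle DV(\phi),\psi\rangle$. By (\ref{basic}) and H\"older's inequality,
\begin{align*}
\langle DV(\phi),\psi\rangle
&=\kappa\|\phi\|_2^{2r-2}\langle\phi,\psi\rangle-\lambda\langle|\phi|^{p-2}\phi,\psi\rangle\\
&\geq\kappa\|\psi\|_2^{2r}-|\lambda|\left(\|\phi\|_p^p+\|\psi\|_p^p\right).
\end{align*}
Applying (\ref{key}) with $|\lambda|\epsilon\leq\min\{\kappa,1/(4\beta)\}$, we obtain
\begin{equation}\label{drift}
h\cdot\nabla S\geq\tfrac34Q-c .
\end{equation}
This also holds, trivially, when $V$ is replaced by $0$.

We now integrate $\nabla\cdot(f^2he^{-S})$ over $\R^n$. There is no contribution from infinity, because $h$ and $\nabla S$ grow polynomially, while $S\geq\frac38|\xi|^2-c$ by Lemma \ref{exist}. Using (\ref{div}), (\ref{drift}) and $|h|^2\leq Q$, we find
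\begin{align*}
\int\left(\tfrac14Q-c\right)f^2\,\dd\gamma_n
&\leq\int(h\cdot\nabla S-\nabla\cdot h)f^2\,\dd\gamma_n\\
&=2\int f\,h\cdot\nabla f\,\dd\gamma_n
\leq\int\left(\tfrac18Qf^2+8|\nabla f|^2\right)\dd\gamma_n .
\end{align*}
Rearranging proves the lemma.
\end{proof}

\subsection{Small fields: a rotation}

Let $B_R=\{\xi\in\R^n:\|\phi\|_p\leq R\}$.

\begin{lm}\label{local}
Suppose that $\mu(B_R)\geq1/2$, and let $a$ be the $\mu$-average of $f$ over $B_R$. Then
\[
\int_{B_R}(f-a)^2\,\dd\mu\leq\frac{\pi^2}4\int_{B_{2R}}|\nabla f|^2\,\dd\mu .
\]
\end{lm}

\begin{proof}
Following \cite{P}, set $\xi^\tau=\xi\cos\tau+\eta\sin\tau$ and $\eta^\tau=-\xi\sin\tau+\eta\cos\tau$. Then $f(\eta)-f(\xi)=\int_0^{\pi/2}\nabla f(\xi^\tau)\cdot\eta^\tau\,\dd\tau$. If $\xi,\eta\in B_R$, then $\xi^\tau\in B_{2R}$. So, by the Schwarz inequality,
\[
1_{B_R}(\xi)1_{B_R}(\eta)\,(f(\eta)-f(\xi))^2
\leq\frac\pi2\int_0^{\pi/2}1_{B_{2R}}(\xi^\tau)\left(\nabla f(\xi^\tau)\cdot\eta^\tau\right)^2\dd\tau .
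\]
Integrate against $\mu\otimes\mu$. The left side gives $2\mu(B_R)\int_{B_R}(f-a)^2\dd\mu$. Since $(\xi^\tau,\eta^\tau)$ again has the law $\mu\otimes\mu$, the right side gives $(\pi/2)^2\int_{B_{2R}}|\nabla f|^2\dd\mu$.
\end{proof}

\subsection{The gap and exponential relaxation}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{rest}) and Lemma \ref{lyap}, there is a constant $A$, independent of $n$, such that
\begin{equation}\label{conf}
\int\|\phi\|_p^2\,g^2\,\dd\gamma_n\leq A\int\left(|\nabla g|^2+g^2\right)\dd\gamma_n
\end{equation}
for all cylinder functions $g$ on $\R^n$. Since $\int\|\phi\|_p^2\,\dd\mu\leq c\sum_k\nu_k^{2/3}$, we can fix $R$, independent of $n$, with $\mu(B_R)\geq1/2$ and $R^2\geq2A$. The number
\[
M=\sup\{\beta|V(\phi)|\ :\ \phi\in\Omega,\ \|\phi\|_p\leq2R\}
\]
is finite, because $\|\phi\|_2\leq c\|\phi\|_p$.

Let $g=f-a$, with $a$ as in Lemma \ref{local}. Outside $B_R$, inequality (\ref{conf}) gives
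\[
\int_{B_R^c}g^2\,\dd\gamma_n\leq\frac12\int|\nabla f|^2\,\dd\gamma_n+\frac12\int g^2\,\dd\gamma_n .
\]
On $B_{2R}$ the density $\dd\gamma_n/\dd\mu$ lies between $e^{-M}/Z_n$ and $e^M/Z_n$, so Lemma \ref{local} gives
\[
\int_{B_R}g^2\,\dd\gamma_n\leq\frac{\pi^2}4e^{2M}\int|\nabla f|^2\,\dd\gamma_n .
\]
Adding these two bounds, we conclude that
\begin{equation}\label{poinn}
\var_{\gamma_n}(f)\leq\int g^2\,\dd\gamma_n\leq K\int|\nabla f|^2\,\dd\gamma_n,
\qquad K=1+\frac{\pi^2}2e^{2M}.
\end{equation}
Now fix $f$ and let $n\to\infty$. Since $\gamma_n\to\gamma$ in total variation, we obtain (\ref{poin}). The bound on $E_1$ follows from (\ref{delta}).
\end{proof}

We return to the evolution (\ref{sde}). For even $n$, the space $P_n\Omega$ is invariant under $J$ and $\sigma$. Projecting (\ref{sde}) onto it gives an elliptic diffusion on $\R^n$ with invariant measure $\gamma_n$, for which the balance equation (\ref{balance}) is classical. By (\ref{poinn}) and (\ref{delta}), its stationary solution satisfies
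\[
\left|{\rm Cov}\big(f(\phi_0),g(\phi_t)\big)\right|\leq e^{-\delta t/(2K)}\,\var_{\gamma_n}(f)^{1/2}\,\var_{\gamma_n}(g)^{1/2}.
\]
For fixed cylinder functions $f$ and $g$, this passes to every limit in law of these stationary solutions, with $\gamma$ in place of $\gamma_n$. It then extends to $f,g\in L^2(\gamma)$ by density. Starting the limiting process from $f_0\gamma$ amounts to weighting its paths by $f_0(\phi_0)$. Taking $f=f_0$ and the supremum over unit vectors $g$, we get
\[
\|f_t-1\|_{L^2(\gamma)}\leq e^{-\delta t/(2K)}\|f_0-1\|_{L^2(\gamma)} .
\]

\section{The effective potential and the trace of the heat kernel}

Let $\E_0$ be the closure of $\int\|\sigma Dg\|_2^2\,\dd\mu$. The associated Ornstein--Uhlenbeck operator is
\[
\HH_0g=\langle C^{2s-1}\phi,Dg\rangle-\sum_k\nu_k^{2s}D_k^2g,
\]
where $D_k$ is the derivative in the direction $u_k$. It is diagonalized by products of Hermite polynomials, and its eigenvalues are the finite sums $\sum_kj_k\nu_k^{2s-1}$ with $j_k\in\{0,1,2,\dots\}$. In \cite{CFL} the gap is deduced from the finiteness of $\tr[e^{-t\HH}]$, and this from the exponential integrability of the effective potential
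\[
U=\frac\beta2\HH_0V+\frac{\beta^2}4\|\sigma DV\|_2^2 ;
\]
see \cite[Theorem 5.7]{CFL}. We recover both facts, in a wider range of parameters.

\begin{thm}
Let $p=4$, $r>4$ and $5/12\leq s\leq1/2$. Then $\int e^{-\tau U}\dd\mu<\infty$ for all $\tau>0$. If $s<1/2$, then $e^{-t\HH}$ is trace-class for all $t>0$.
\end{thm}

\begin{proof}
Since $|u_k|=L^{-1/2}$, we have $|D_k^2V|\leq c(\|\phi\|_2^2+\|\phi\|_2^{2r-2})$ uniformly in $k$. Also $\sum_k\nu_k^{2s}<\infty$. By (\ref{delta}), (\ref{sob}) and $2s-1\geq-1/6$,
\[
\langle C^{2s-1}\phi,DV\rangle\geq\delta\kappa\|\phi\|_2^{2r}-|\lambda|\,\|C^{2s-1}\phi\|_2\|\phi\|_6^3
\geq\delta\kappa\|\phi\|_2^{2r}-c\|\phi\|_{H^{1/3}}^4 .
\]
By (\ref{rest}), (\ref{basic}) and interpolation,
\[
\|\phi\|_{H^{1/3}}^4\leq c+c\|\psi\|_2^{8/3}Q^{2/3}\leq c+c\left(Q+\|\phi\|_2^{2r}\right)^{\frac4{3r}+\frac23},
\]
and the last exponent is less than $1$. Hence, for every $\epsilon>0$,
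\begin{equation}\label{Ubound}
U\geq-\epsilon Q-c_\epsilon .
\end{equation}
The first assertion now follows from Lemma \ref{exist}, with $\epsilon=1/(4\tau)$.

For the second we use the ground state transformation of \cite{CFL}, namely the unitary map $Tf=Z^{-1/2}e^{-\beta V/2}f$ from $L^2(\gamma)$ onto $L^2(\mu)$. Let $f$ be a cylinder function on $\R^n$, and let $g_n=Z_n^{-1/2}e^{-\beta V_n/2}f$. This is again a cylinder function, since $2r>4$. Expanding the square and integrating the cross term by parts gives
\[
\int\|\sigma Df\|_2^2\,\dd\gamma_n=\int\left\|\sigma\left(Dg_n+\tfrac\beta2g_nDV_n\right)\right\|_2^2\dd\mu
=\E_0(g_n)+\int U_ng_n^2\,\dd\mu ,
\]
where $U_n$ is the effective potential of $V_n$. The proof of (\ref{Ubound}) applies to $U_n$ on $\R^n$, with the same constants. Taking $\epsilon=\delta/128$, and using Lemma \ref{lyap} for $\mu$ together with (\ref{delta}), we see that the right side is at least $\frac12\E_0(g_n)-c\|g_n\|_{L^2(\mu)}^2$.

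By Lemma \ref{exist}, $g_n\to Tf$ in $L^2(\mu)$. A closed form is lower semicontinuous, so
\[
\E(f)\geq\tfrac12\E_0(Tf)-c\|Tf\|_{L^2(\mu)}^2 ,
\]
first for cylinder functions and then, for the same reason, on the whole domain of $\E$. The min-max principle yields
\[
\tr[e^{-t\HH}]\leq e^{ct}\,\tr[e^{-t\HH_0/2}]=e^{ct}\prod_{k\geq1}\left(1-e^{-t\nu_k^{2s-1}/2}\right)^{-1}.
\]
For $s<1/2$ the product converges, because $\nu_k^{2s-1}$ grows like $k^{2-4s}$.
\end{proof}

\end{document}
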